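\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}{Problem}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm E}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Var}{Var}
\title{Mantel's theorem and maximum cuts in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kneser graph $KG(n,k)$ has the $k$-element subsets of $[n]$ as vertices and the disjoint pairs as edges. We prove that, for some absolute constant $C$ and all $n\ge Ck$, every largest triangle-free subgraph of $KG(n,k)$ is bipartite. The range is optimal up to the value of $C$. If in addition $k\ge C$, we find the size of this subgraph: it is attained by separating the sets that meet a fixed set from those that do not. In this range, this solves the maximum cut problem for Kneser graphs, studied by Poljak and Tuza in 1987. The proof uses a concentration inequality for the density of a family outside a random set and a sharp inequality for infinitely divisible distributions.
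\end{abstract}

\maketitle

\section{Introduction}
Put $[n]:=\{1,\ldots,n\}$ and write ${X\choose k}$ for the collection of $k$-element subsets of $X$. The {\it Kneser graph} $KG(n,k)$ has vertex set ${[n]\choose k}$, and two sets are adjacent if they are disjoint. For a graph $G$, let $\mc(G)$ be the size of its {\it maximum cut}, that is, the largest number of edges in a bipartite subgraph. The independence number and the chromatic number of Kneser graphs are classical. Much less is known about the following problem.

\begin{prb}[Poljak and Tuza \cite{PT}]\label{prb1}
Determine $\mc(KG(n,k))$.
\end{prb}

The natural candidates for one side of the cut are the unions of stars
$$\aaa_T:=\Big\{A\in{[n]\choose k}:A\cap T\ne\emptyset\Big\},\qquad \aaa_t:=\aaa_{[t]}.$$
Poljak and Tuza solved the problem for $n\le(4.3+o(1))k$ and for $k=2$, where one of the $\aaa_t$ is optimal. We know of no other range in which the answer has been published. The problem is related to minimizing the number of disjoint pairs in a family of given size; see Ahlswede and Katona \cite{AK} for $k=2$, and \cite{BL,DGS,BDLST} for larger $k$. The exact results for uniform families in the last three papers concern sparse families and their complements, while the sides of a maximum cut have density close to $1/2$.

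Bipartite graphs have no triangles, and Mantel's theorem says that the largest triangle-free subgraph of $K_n=KG(n,1)$ is bipartite. Erd\H os \cite{E} asked which other host graphs behave in this way. For random graphs the question was studied by Babai, Simonovits and Spencer \cite{BSS}, and the order of the threshold was found by DeMarco and Kahn \cite{DK}. Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} showed that high minimum degree suffices, and Balogh, Keevash and Sudakov \cite{BKS} lowered the required degree to about $0.79$ times the number of vertices. This covers Kneser graphs when $n$ is at least a constant times $k^2$. When $n/k$ is constant, however, the edge density of $KG(n,k)$ is exponentially small in $k$.

We treat both questions for $n$ linear in $k$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds whenever $n\ge Ck$.
\begin{itemize}
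\item[(i)] Every triangle-free subgraph of $KG(n,k)$ with the maximum number of edges is bipartite.
\item[(ii)] If also $k\ge C$, then this maximum equals
$$\mc(KG(n,k))=\max_t{n-t\choose k}\left[{n-k\choose k}-{n-k-t\choose k}\right].$$
\end{itemize}
\end{thm}

{\bf Remark.} For $2k<n<3k$ the graph $KG(n,k)$ is triangle-free and not bipartite, so the range in (i) is optimal up to the value of $C$. In Section~\ref{sec4} we show that the formula in (ii) fails for $n\approx4.41k$. We do not compute $C$, and (ii) leaves out bounded values of $k$.

\section{Sketch of the proof}
Let $H$ be a largest triangle-free subgraph, and let $\ff$ be one side of a maximum cut of $H$. Call an edge of $H$ {\it bad} if it lies inside one side. A bad edge $AB$ and a common neighbour of $A,B$ on the other side force a crossing edge of $KG(n,k)$ to be absent from $H$. Averaging over random matchings shows that this makes the bad edge unprofitable, unless almost all sets disjoint from $A\cup B$ lie on the side of $A$ and $B$. The main difficulty is that these sets may form an exponentially small part of ${[n]\choose k}$, so an approximate description of $\ff$ says nothing about them.

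We first obtain such an approximate description. A large cut is well correlated with a linear function, whose limiting distribution is infinitely divisible. We solve the resulting extremal problem, and conclude that $\ff$ or its complement is close to some $\aaa_T$.

We then show that $\ff$ is close to $\aaa_T$ also among the sets disjoint from $X$, for all $X$ outside a collection whose measure is negligible compared with the deficiency of the cut. In particular, for a maximum cut there are no exceptions. The same argument gives (ii). Here we use shifting and decompose the family by its traces on an initial segment. This is Frankl's approach to the Erd\H os Matching Conjecture \cite{F13}, which was combined with concentration for random matchings by Frankl and Kupavskii \cite{FK} and by Kupavskii \cite{K}. We need concentration on a multiplicative scale, which is provided by Lemma~\ref{conc}.

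\section{Proof of Theorem~\ref{main}}
Put $p:=k/n$. If the theorem is false, it fails along a sequence of pairs $(n,k)$ with $p\to0$, and in the case of (ii) also $k\to\infty$. All asymptotic notation refers to such a sequence, and we pass to subsequences freely. We assume that $k\to\infty$, except in Subsection~\ref{final}, which also covers bounded $k$.

We write $\mu(\ff)$ for the density of a uniform family and $\mu(\ff\mid i)$ for its density among the sets containing $i$. The {\it link} of a set $X$ consists of the sets disjoint from $X$, and $\mu_X(\ff)$ is the density of $\ff$ in it. For uniformly random disjoint $A,B$ put
$$e(\ff,\G):=\Pr[A\in\ff,B\in\G],\qquad e(\ff):=e(\ff,\ff),\qquad c(\ff):=\mu(\ff)-e(\ff).$$
The cut defined by $\ff$ contains a $2c(\ff)$ fraction of all edges. Put
$$c^*:=\max_\ff c(\ff),\qquad \Delta(\ff):=c^*-c(\ff).$$

\subsection{Eigenvalues and concentration}
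The $i$-th normalized eigenvalue of $KG(n,k)$ has sign $(-1)^i$ and modulus at most $\rho^i$, where $\rho:=k/(n-k)$, with equality for $i\le1$ (see \cite{Lo}). The projection of a function $h$ on the eigenspace with $i=1$ is
\begin{equation}\label{coef}
L(A)=\sum_{i\in A}a_i,\qquad a_i=\frac{n-1}{n-k}\big(\E[h(A)\mid i\in A]-\E h\big).
\end{equation}
Its squared norm is $W_1(h)=p\frac{n-k}{n-1}\sum a_i^2$. Hence, for random disjoint $A,B$,
\begin{gather}
-\rho^3\E h^2\le \E h(A)h(B)-(\E h)^2+\rho W_1(h)\le\rho^2\E h^2,\label{spec}\\
|\E g(A)h(B)-\E g\,\E h|\le\rho\sqrt{\E g^2\,\E h^2}.\label{mix}
\end{gather}
We also use these facts on ground sets of size $(1-o(1))n$ and for $(k-1)$-sets.

Let $X,Y$ be random disjoint sets of given sizes, both at most $3k$, in such a ground set. For a function $g$ put $g_X:=\E[g(Y)\mid X]$. Then
\begin{equation}\label{var}
\Var g_X=O(p^2)\Var g.
\end{equation}
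For $|X|=|Y|$ this follows from the eigenvalues, and the general case follows by randomly enlarging the smaller set. Functions of several disjoint sets are reduced to functions of their union by averaging.

\begin{lem}\label{conc}
Put $q:=p^{-1/2}$. There is $\eps=O(\sqrt p)$ such that any $[0,1]$-valued function $g$ satisfies $\|g_X\|_q\le(\E g)^{1-\eps}$.
\end{lem}
\begin{proof}
Reveal the elements of $X$ one at a time. Let $Z_i$ be the mean of $g$ over the sets avoiding the first $i$ of them, and suppose that $Z_i>0$. Choose such a set $Y$ with probability proportional to $g(Y)$, and let $d(x)$ be the probability that it contains $x$. Let $\pi=O(p)$ be the average of $d$ over the remaining elements. If the next element of $X$ is $x$, then
$$Z_{i+1}=Z_i(1+\xi),\qquad \xi=\frac{\pi-d(x)}{1-\pi}.$$
Thus $\E\xi=0$ and $\xi\le2\pi$.

Put $v:=d-\pi$. For uniform $Y$ the indicators of $x\in Y$ are negatively associated \cite{JP}. Separating the positive and negative entries of $v$ by the Cauchy--Schwarz inequality and applying Hoeffding's lemma \cite{H}, we get $\E e^{2\langle v,1_Y-\pi\rangle}\le e^{|v|^2}$. By Jensen's inequality for the weighted distribution, the left hand side is at least $Z_ie^{2|v|^2}$. So $|v|^2\le\ln(1/Z_i)$ and $\E\xi^2\le\frac2n\ln(1/Z_i)$.

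For $0<r\le q$ we have $r\xi\le1$, so $(1+\xi)^r\le1+r\xi+r^2\xi^2$. Conditionally on the first $i$ elements, this gives $\E Z_{i+1}^r\le Z_i^{\,r-2q^2/n}$. Iterating at most $3k$ times, we obtain $\E g_X^q\le(\E g)^{q-6pq^2}$.
\end{proof}

Take $\eps\ge1/q$. The inequalities of Markov and H\"older now give, for $[0,1]$-valued $g$ and $y$,
\begin{align}
\Pr[g_X\ge\eta]&\le(\E g)^{q/2}\quad\text{if $\eta>0$ is fixed and $\E g=o(1)$},\label{tail}\\
\E y(X)g(Y)&\le(\E y\,\E g)^{1-\eps}.\label{hold}
\end{align}
The next lemma is an elementary instance of the level inequalities for global functions (cf.\ \cite{KLLM}).

\begin{lem}\label{small}
If $|h|\le1$, $\E|h|=\delta$ and $\gamma>0$, then the coefficients in \eqref{coef} satisfy
$$p\sum_{i:|a_i|\le\gamma}a_i^2=O(\delta^{3/2}+\gamma^{2/3}\delta).$$
\end{lem}
\begin{proof}
Denote the left hand side by $w$. Let $L'$ be obtained from $L$ by deleting the coefficients with $|a_i|>\gamma$ and centering. Then $\E hL'\ge w/2$. Comparison with sampling with replacement \cite[Theorem 4]{H} gives $\E L'^4\le3w^2+4\gamma^2w$. By H\"older's inequality, $w/2\le\delta^{3/4}(3w^2+4\gamma^2w)^{1/4}$.
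\end{proof}

\subsection{An inequality for infinitely divisible distributions}
Let $\nu$ be a finite measure on $[-1,1]$ of mass $|\nu|$. Let $S=S_\nu$ be the infinitely divisible random variable with
$$\ln\E e^{sS}=\psi(s):=\int\frac{e^{sx}-1-sx}{x^2}\,d\nu(x).$$
It has mean $0$ and variance $|\nu|$. An atom of $\nu$ at $0$ is a Gaussian component. Put $M(\nu):=\min_\theta\E|S-\theta|$.

\begin{prop}\label{levy}
We have $2M(\nu)-|\nu|\le\ln2$, with equality only for $\nu=(\ln2)\delta_1$ and $\nu=(\ln2)\delta_{-1}$.
\end{prop}
\begin{proof}
For these two measures $\pm S$ is a centered Poisson variable and $M(\nu)=\ln2$. Since $M(\nu)\le\sqrt{|\nu|}$ and $M$ is weakly continuous, $2M(\nu)-|\nu|$ has a maximizer. Fix one, and put $W:=|\nu|$ and $\Phi(\theta):=\E|S-\theta|$.

\smallskip
{\it Step 1: optimality conditions.} Let $J$ be the compact interval of minimizers of $\Phi$. We claim that some $m\in J$ satisfies
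\begin{equation}\label{opt}
\Phi(m-x)-\Phi(m)\le x^2/2\quad\text{for }|x|\le1,\text{ with equality for }x\in\operatorname{supp}\nu.
\end{equation}
Consider the convex cone of finite signed measures $\Lambda$ on $[-1,1]\setminus\{0\}$ such that $\nu+\zeta x^2\Lambda\ge0$ for small $\zeta>0$. Up to a translation, this perturbation convolves the law of $S$ with $\delta_0+\zeta(\Lambda-\Lambda(\mathbb R)\delta_0)+O(\zeta^2)$. Maximality therefore gives
$$\min_{\theta\in J}\int\big(\Phi(\theta-x)-\Phi(\theta)-x^2/2\big)\,d\Lambda(x)\le0.$$
By the Hahn--Banach theorem in $C(J)$, there is one probability measure on $J$ under which the average of this integral is nonpositive for all $\Lambda$ in the cone. So the average of the integrand is nonpositive for every $x$ and vanishes on $\operatorname{supp}\nu$. Let $m$ be the mean of this measure. The inequality in \eqref{opt} follows by convexity. If $x\in\operatorname{supp}\nu$, then the support of $S+x$ lies in that of $S$ and so misses the interior of $J$. Thus $\Phi(\theta-x)$ is affine on $J$, which gives the equality.

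By \eqref{opt}, we have $\Pr[S<m]=\Pr[S>m]=1/2$ and $\Pr[|S-m|\le y]=O(y)$. Let $B_x$ be the event that $S-m$ and $S+x-m$ have opposite signs. The left hand side of \eqref{opt} equals $2\E[|S+x-m|;B_x]$. On either side of $0$ it is a convex function of $|x|$ with left derivative $2\Pr[B_x]\le1$. Comparing values and derivatives in \eqref{opt}, we get for $x\in\operatorname{supp}\nu\setminus\{0\}$ that $\Pr[S+x=m]=0$ and
\begin{equation}\label{cross}
\Pr[B_x]=|x|/2,\qquad \E\xi_x=x/2,
\end{equation}
where $\xi_x$ is distributed as $S+x-m$ conditioned on $B_x$. Put $\xi_0:=0$. If $\nu(\{0\})>0$, then $S$ has a smooth positive density. Its value at $m$ is the derivative of $M$ with respect to $\nu(\{0\})$, and so equals $1/2$.

\smallskip
{\it Step 2: an identity.} For smooth $h$ such that $h$ and $h'$ grow at most exponentially, we have the Stein identity $\E Sh(S)=\int\E\frac{h(S+x)-h(S)}x\,d\nu(x)$, where the quotient means $h'(S)$ at $x=0$ (cf.\ \cite{AH}). Put $f:=\operatorname{sign}(S-m)$. For any polynomial or exponential function $\phi$ we obtain
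\begin{equation}\label{stein}
\E fS\phi(S)=\int\Big(\E\, f\,\frac{\phi(S+x)-\phi(S)}x+\E\phi(m+\xi_x)\Big)d\nu(x).
\end{equation}
Indeed, apply the Stein identity to the product of $\phi$ and a smooth approximation of the sign, and use Step 1. The bound $\Pr[|S-m|\le y]=O(y)$ justifies dominated convergence.

Let $\kappa$ and $\kappa_2$ be the first two moments of $\nu/W$. By symmetry we may assume that $\kappa\ge0$. Taking $\phi(S)=1,S,S^2$ gives
\begin{equation}\label{mom}
\E fS=W,\qquad \E fS^2=W(m+\kappa/2),\qquad \E fS^3\ge W(2W+m^2+m\kappa+\kappa_2/4).
\end{equation}
In particular, $M(\nu)=W$, and so $W\ge\ln2$.

\smallskip
{\it Step 3: $\kappa$ is large and $m$ is small.} The variables $1$, $S$ and $N:=S^2-\kappa S-W$ are orthogonal, and $\E N^2=2W^2+W(\kappa_2-\kappa^2)$. For $Z:=f\cdot(S-\theta)$, Bessel's inequality and \eqref{mom} give
\begin{align*}
W+\theta^2=\E Z^2&\ge(\E Z)^2+\frac{(\E ZS)^2}W+\E ZN-\frac{\E N^2}4\\
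&\ge\frac32W^2+W(2m-\theta)\Big(m-\theta+\frac\kappa2\Big)\ge\frac32W^2-\frac W8(\kappa-\theta)^2.
\end{align*}
With $\theta=W\kappa/(8+W)$ this becomes
\begin{equation}\label{kap}
\kappa^2\ge(3W/2-1)(8+W).
\end{equation}
Put $\eta:=1-\kappa$. From \eqref{kap} we get $W<0.75$ and $\eta\le0.413$. Treating $W\le0.7$ and $W\ge0.7$ separately, we also get $W\eta\le0.29$.

Put $\delta:=m+W-1/2$. By \eqref{mom}, conditionally on $S<m$ the variable $m-S$ has mean $1/2+\delta$ and variance $V=W(\eta/2-\delta)$. We claim that
\begin{equation}\label{del}
\delta\le\frac{W\eta}{2W+3.2}.
\end{equation}
Assume that $\delta>0$, and take $x\in\operatorname{supp}\nu$ with $x\ge\kappa>0.58$. By \eqref{cross}, the event $B_x$ has conditional probability $x$, and $m-S$ has mean $x/2$ on it. Hence $x<1$ and
$$V\ge\frac{x(2\delta+1-x)^2}{4(1-x)}\ge1.6\min\{\delta,0.065\}.$$
For $x\ge0.8$ the last step is the AM--GM inequality. For $x\le0.8$ it reduces by monotonicity to the case $\delta=0.065$, that is, to $x(1.13-x)^2-0.416(1-x)\ge0$. On $[0.58,0.8]$ this cubic first increases and then decreases, and it is positive at both ends. If $\delta\ge0.065$, then $V\le0.145-0.065W<0.104$, a contradiction. So $V\ge1.6\delta$, which is \eqref{del}.

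\smallskip
{\it Step 4: exponential test functions.} The function $e^{-\psi(s)}\E fe^{sS}$ vanishes at $0$ and is bounded by $1$ in modulus. By \eqref{stein} and Jensen's inequality, its derivative is at least $e^{sm-\psi(s)}\psi''(s/2)$. Therefore
\begin{equation}\label{int}
\int_0^\infty w(s)\psi''(-s/2)\,ds\le1,\qquad\text{where }w(s):=e^{-sm-\psi(-s)}.
\end{equation}
Multiply $S$ and $m$ by $\lambda:=\sqrt{(\ln2)/W}\le1$. This multiplies the integral in \eqref{int} by $\lambda$. The new value of $\eta$ is at least the old one, and by \eqref{kap} it is still at most $0.413$. The new value of $\delta$ is at most $\lambda\delta$, since $\lambda(W-1/2)\ge\ln2-1/2$. By \eqref{del} and $W<0.75$, after the rescaling we have \eqref{int} and
\begin{equation}\label{resc}
W=\ln2,\qquad \eta\le0.413,\qquad \delta\le0.154\eta.
\end{equation}
It remains to deduce $\eta=0$, since this forces $\lambda=1$ and $\nu=(\ln2)\delta_1$.

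Let $z=1-x\in[0,2]$, where $x$ has law $\nu/W$, so that $\E z=\eta$. Put
$$v:=We^{-s},\qquad\gamma(s):=\frac v{e^v-1},\qquad\tau(s):=w(s)e^{s/2}(e^v-1).$$
Then $\tau(0)=1$. Also $W\tau(s)\le w(s)\psi''(-s/2)$, so $\tau$ is integrable. Differentiation gives
\begin{equation}\label{diff}
w(s)\psi''(-s/2)+\tau'(s)=\tau(s)\big(\E Q(s,z)-\delta\big),
\end{equation}
where
$$Q(s,z):=\gamma(s)(e^{sz/2}-1)-W\int_0^se^{-u}(e^{uz}-1)\,du.$$

We show that $Q(s,z)\ge sz/4$. Since $\gamma\ge1-v/2$, the coefficient of $z$ in $Q$ is at least $s/2-W(1-e^{-s}-\frac34se^{-s})$. Simpson's rule overestimates $\int_0^se^{-u}du$, so with $y=e^{-s/2}$ the last bracket is at most $s(\frac16+\frac23y-\frac7{12}y^2)\le\frac5{14}s$. As $\frac5{14}\ln2<\frac14$, the coefficient is at least $s/4$.

Put $e_2(a):=e^a-1-a$. The rest of $Q$ is $\gamma(s)e_2(sz/2)-W\int_0^se^{-u}e_2(uz)\,du$. Since $\gamma$ increases, this is nonnegative provided that, for all $u\ge0$ and $a=uz/2$,
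$$(2^{e^{-u}}-1)\,e_2(2a)\le\tfrac z2(e^a-1).$$
Now $e_2(2a)\le(e^a-1)(e^a-1+a)\le\frac z2(e^a-1)(e^u-1+u)$, and
$$(2^{e^{-u}}-1)(e^u-1+u)\le\big(W+(1-W)e^{-u}\big)\big(1+(u-1)e^{-u}\big)\le1.$$
Indeed, both factors are at most $1$ for $u\le1$, and they are at most $0.81$ and $1.14$ for $u\ge1$. This proves the bound on $Q$.

Next, \eqref{resc} gives $m\le-0.129$. By convexity, $v/(1-e^{-v})\le1+0.387e^{-s}$ and $\E e^{-ux}\le0.79e^{-u}+0.21e^u$. Hence for $0\le s<2.5$ we have
\begin{align*}
-\frac{\tau'(s)}{\tau(s)}&=m+W\int_0^s\E e^{-ux}du+\frac v{1-e^{-v}}-\frac12\le0.773-0.161e^{-s}+0.146e^s\\
&\le0.612+0.161s+0.146e^s\le\frac2{2.5-s},
\end{align*}
where the last inequality holds coefficientwise. So $\tau(s)/(2.5-s)^2$ is nondecreasing on $[0,2.5)$. The density proportional to $(2.5-s)^2$ on this interval has mean $5/8$, and thus $\int s\tau\ge\frac58\int\tau$. Integrating \eqref{diff}, we find that the integral in \eqref{int} is at least
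$$1+\eta\Big(\frac5{32}-0.154\Big)\int_0^\infty\tau(s)\,ds.$$
Therefore $\eta=0$.
\end{proof}

\subsection{Large cuts are close to unions of stars}
\begin{lem}\label{rough}
Let $\Delta(\ff)=o(p)$. After possibly replacing $\ff$ by its complement, there is a set $T$ of size $t=(\ln2+o(1))/p$ such that
\begin{equation}\label{close}
\mu(\ff\triangle\aaa_T)=o(1),\qquad\min_{i\in T}\mu(\ff\mid i)=1-o(1),\qquad|\aaa_T|<|\ff|.
\end{equation}
\end{lem}
\begin{proof}
Put $f:=2\cdot1_\ff-1$, so that $\E f(A)f(B)=1-4c(\ff)$. Some union of $(\ln2+o(1))/p$ stars has density $1/2+O(p)$, and by \eqref{coef} its sign function has $W_1\ge\ln2-o(1)$. Applying \eqref{spec} to both families, we get $\E f=o(1)$ and $W_1(f)\ge\ln2-o(1)$.

Let $L$ and $a_i$ be as in \eqref{coef} for $f$. The measures $p\sum a_i^2\delta_{a_i}$ converge along a subsequence to a measure $\nu$ on $[-1,1]$ with $|\nu|=\lim W_1(f)\ge\ln2$. Let $L'$ be the sum of $k$ values $a_i$ sampled with replacement. Since $\sum a_i=0$ and $k\to\infty$, its moment generating function converges to that of $S_\nu$.

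Obtain $A$ by replacing repeated sample points by new random ones. Let $Y_i$ be $1_A(i)$ minus the multiplicity of $i$ in the sample. The $Y_i$ are exchangeable and $\E Y_i^2=O(p^2)$, so $\E(L-L')^2=O(p^2)\sum a_i^2=O(p)$. For each fixed $\theta$ we thus have
$$W_1(f)=\E fL\le\E|L-\theta|+o(1)=\E|S_\nu-\theta|+o(1).$$
Hence $M(\nu)\ge|\nu|\ge\ln2$. By Proposition~\ref{levy}, after possibly changing the sign of $f$, we have $\nu=(\ln2)\delta_1$.

Let $T:=\{i:a_i\ge1-\gamma\}$, where $\gamma\to0$ sufficiently slowly. Then $p|T|\to\ln2$ and $p\sum(a_i-1_T(i))^2\to0$. It follows that $\E f(A)(|A\cap T|-\frac12)\to\ln2$. Also $\E\big||A\cap T|-\frac12\big|\to\ln2$, so $f$ agrees with the sign of $|A\cap T|-\frac12$ outside a family of density $o(1)$. This is the first condition in \eqref{close}. The second follows from \eqref{coef}. Deleting $o(1/p)$ elements from $T$ ensures the third.
\end{proof}

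\subsection{The body of the proof: closeness in the links}
\begin{prop}\label{links}
Let $\ff$ and $T$ be as in Lemma~\ref{rough}, and put $\Delta:=\Delta(\ff)$. Let $X$ be a random set of size $k$ or $2k$. Then for every fixed $\eta>0$
$$\Pr[\mu_X(\ff\triangle\aaa_T)\ge\eta]=o(\Delta),$$
where $o(\Delta)$ means $0$ if $\Delta=0$. Moreover, if $\Delta=0$, then $c^*=\max_jc(\aaa_j)$.
\end{prop}

The last statement, applied to a maximum cut, gives the formula in Theorem~\ref{main}(ii). The rest of this subsection is the proof of the proposition. If $\Delta\ge p^{20}$, it follows from \eqref{tail}. So assume that $\Delta<p^{20}$ and $T=[t]$.

The {\it shift} $i\leftarrow x$ replaces $x$ by $i$ in each member of a family whenever the result is a new $k$-set. Let $\I$ consist of the $(k-1)$-sets $B$ avoiding $i,x$ with $B\cup\{x\}\in\ff$ and $B\cup\{i\}\notin\ff$. Define $\J$ in the same way with $i$ and $x$ exchanged. Counting the disjoint pairs of the form $B\cup\{i\},B'\cup\{x\}$ shows that
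\begin{equation}\label{gain}
\text{the shift increases $c(\ff)$ by }\Theta(p^2)\,e(\I,\J).
\end{equation}
Also, for any family $\mathcal H$ and any convex $\phi$, a shift does not decrease $\E\phi(\mu_X(\mathcal H))$. Indeed, pair each $X$ with its image under the transposition of $i$ and $x$. The sum of the two densities is preserved, and their maximum does not decrease.

We use only shifts with $t<i<x$. They preserve \eqref{close}, act as shifts on $\ff\setminus\aaa_T$, and act as the opposite shifts on $\aaa_T\setminus\ff$. Taking $\phi(y)=\max\{y-\eta/4,0\}$, we see that it suffices to treat the family obtained when no such shift changes it any more. We keep the name $\ff$ and the original value of $\Delta$. Now $\ff$ is closed under replacing an element by a smaller one outside $T$, and $\Delta(\ff)\le\Delta$.

Define $j>t$ by $|\aaa_{j-1}|<|\ff|\le|\aaa_j|$, so that $j=t+o(1/p)$. Put
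$$\G:=\ff\setminus\aaa_j,\qquad\R:=\aaa_j\setminus\ff,\qquad h:=1_\G-1_\R.$$
Split $\R$ into $\R_1$ and $\R_2$, according to whether a set has exactly one or at least two elements in $[j]$.

Let $\ff_0$ satisfy $\aaa_{j-1}\subset\ff_0\subset\aaa_j$ and $|\ff_0|=|\ff|$. Since $\aaa_j\setminus\aaa_{j-1}$ is intersecting, $c(\ff_0)$ is a convex combination of $c(\aaa_{j-1})$ and $c(\aaa_j)$. Thus
\begin{equation}\label{gamup}
\Gamma:=c(\ff_0)-c(\ff)\le\Delta-\big(c^*-\max_ic(\aaa_i)\big)\le\Delta.
\end{equation}
If $|A\cap[j]|=l$, then a random neighbour of $A$ avoids $[j]$ with probability $\pi_l={n-k-j+l\choose k}/{n-k\choose k}$. This sequence is convex, and $\sigma:=\pi_1-\pi_0=(\frac12+o(1))p$. Expanding $e(\ff)$ and $e(\ff_0)$ around $\aaa_j$, we get
\begin{equation}\label{gam}
\Gamma\ge2\sigma\mu(\G)+2\sigma\mu(\R_2)+\E h(A)h(B).
\end{equation}

\begin{lem}\label{little}
We have $\mu(\G)=o(p)$.
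\end{lem}
\begin{proof}
Let $G,R,R_2$ be the densities of $\G,\R,\R_2$ divided by $p/2$. Then $0\le z:=R-G\le1+o(1)$. Suppose that $G$ is bounded away from $0$. Then $\delta:=\E|h|$ is $O(pG)$, and it is $o(1)$ by \eqref{close}.

Take the coefficients \eqref{coef} of $h$, and put $I:=\{i:|a_i|>\delta^{1/8}\}$ and $x_i:=2\E[h\mid i\in A]$. By \eqref{gam}, \eqref{spec} and Lemma~\ref{small},
\begin{equation}\label{units}
4\Gamma/p^2\ge2G+2R_2+z^2-\sum_{i\in I}x_i^2-o(G).
\end{equation}
Since $p|I|=O(\delta^{3/4})$, any family $\mathcal H$ satisfies
\begin{equation}\label{stars}
p\sum_{i\in I}\mu(\mathcal H\mid i)\le\mu(\mathcal H)+(p|I|)^2=\mu(\mathcal H)+o(\delta).
\end{equation}
So the positive $x_i$ with $i\in I$ sum to at most $G+o(G)$, and the moduli of the negative ones sum to at most $R+o(G)$.

In the following bounds on individual $x_i$ we omit additive errors $o(1)$. Put $u:=\max\{0,\max_ix_i\}$. For $i>j$ we have $\mu(\ff\mid i)=(1+x_i)/2$, and for $i\le j$ we have $\mu(\ff\mid i)=1+x_i/2$. Hence $u\le\min\{G,1\}$. The numbers $\mu(\ff\mid i)$ are nonincreasing for $i>t$ and average to $1/2$ over $i>j$. Together with \eqref{close}, this gives $-x_i\le1-u$ for $i\le j$. For $i>j$ we have $2\mu(\R_1\mid i)\le\ln2$, so $-x_i\le\min\{1,\,0.7+2\mu(\R_2\mid i)\}$. Raising to $-0.7$ all smaller $x_i$ with $i>j$ thus decreases $\sum_Ix_i^2$ by at most $2R_2+o(G)$, by \eqref{stars}. Finally, $-x_i\le R$ for all $i$.

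With $v:=\min\{R,\max\{1-u,0.7\}\}$, inequality \eqref{units} now gives
$$4\Gamma/p^2+o(G)\ge2G+z^2-uG-vR=G(2-u-v)-z(v-z).$$
If $u\le0.3$, then $u+v\le1$ and $z(v-z)\le z\min\{G,1-z\}\le G/(1+G)$. The right hand side is then at least $G^2/(1+G)$. If $u>0.3$, then $G>0.3$ and $v\le0.7$, and it is at least $G(1.3-\min\{G,1\})-0.7^2/4\ge G/6$. In both cases $\Gamma=\Omega(p^2)$, contradicting \eqref{gamup}.
\end{proof}

For $i\in T$ let $\I_i,\J_i$ be the families associated with the shift $i\leftarrow j+1$, and put $\I:=\bigcup_{i\in T}\I_i$. Performing these shifts would change $\ff\triangle\aaa_T$ in a way that we cannot control. We show instead that they would have little effect in almost every link. Put $U:=[n]\setminus[j]$.

\begin{lem}\label{inv}
Fix $\beta>0$. Let $X$ be a random subset of $U$ of a given size at most $2k$. Then $\I$ has density at least $\beta$ in ${U\setminus X\choose k-1}$ with probability at most $\Delta^2$.
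\end{lem}
\begin{proof}
By \eqref{gain}, $e(\I_i,\J_i)=O(\Delta/p^2)$. By \eqref{close} and Lemma~\ref{little},
$$\mu(\J_i)\ge\mu(\ff\mid i)-\mu(\ff\mid j+1)-O(p)\ge0.4.$$
Call a $3k$-set $Y\subset[n]$ {\it rich} if $\I$ has density at least $\beta/6$ in ${Y\choose k-1}$. Choose $Y$ and $(k-1)$-sets $B_1,\ldots,B_\ell$ independently at random, where $\ell=\lceil p^{-1/2}\rceil$. Given $Y$, with probability $1-o(1)$ the sets $B_s$ cover at most $k$ points of $Y$ and every $\J_i$ contains one of them. Whenever at most $k$ points are covered, choose a random $(k-1)$-set $B$ in the uncovered part of $Y$.

By symmetry, when $B$ is defined it is uniform in ${Y\choose k-1}$, and each $(B,B_s)$ is a uniform disjoint pair. If $Y$ is rich, then with probability at least $\beta/7$ we have $(B,B_s)\in\I_i\times\J_i$ for some $i$ and $s$. Hence $Y$ is rich with probability $O(t\ell\Delta/p^2)\le\Delta^{1/2}$.

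If $X$ is as in the statement and $\I$ has density at least $\beta$ in $U\setminus X$, then $\mu_X(\I)\ge\beta/3$. So at least a $\beta/6$ fraction of the $3k$-sets in the link of $X$ are rich. A random set of size at most $2k$ lies in $U$ with probability at least $1/5$, and the lemma follows from \eqref{tail}.
\end{proof}

Let $\E'$ denote expectation over random pairwise disjoint subsets of $U$, where $A,A'$ have size $k$ and $B,B'$ have size $k-1$. Put
$$g:=1_\G,\qquad m(B):=|\{i\le j:B\cup\{i\}\notin\ff\}|,\qquad s(B):=1_{\{m(B)=0\}},$$
$$\alpha:=\E'g(A)g(A')+p\,\E'g(A)s(B).$$
By Lemma~\ref{little} and \eqref{mix}, $\alpha=o(p^2)$.

\begin{lem}\label{absorb}
Uniformly over $[0,1]$-valued functions $y$ on the subsets $X\subset U$ of any given size at most $2k$, we have
$$\E'y(X)g(A)\le o(p)(\E'y+\alpha)+\Delta^2.$$
\end{lem}
\begin{proof}
Fix $\zeta>0$, and then a constant $\gamma>0$ that is small in terms of $\zeta$. Let $g_X$ and $\alpha_X$ be the values of $\E'g$ and $\alpha$ computed in $U\setminus X$. Discard the sets $X$ that are exceptional in Lemma~\ref{inv} with $\beta=\gamma/4$. They contribute at most $\Delta^2$. We claim that the other sets satisfy
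\begin{equation}\label{loc}
g_X\le\zeta p+O_\zeta(\alpha_X/p).
\end{equation}
If $g_X\ge3p$, then $\alpha_X\ge g_X^2/2$ by \eqref{mix}. Let $\zeta p\le g_X\le3p$, and consider the coefficients \eqref{coef} of $g$ in $U\setminus X$. If all have modulus at most $\gamma$, then $W_1(g)\le\zeta g_X/4$ by Lemma~\ref{small}, and again $\alpha_X\ge g_X^2/2$, now by \eqref{spec}.

Otherwise there is $i\in U\setminus X$ such that $B\cup\{i\}\in\G$ for at least a $\gamma/2$ fraction of the $(k-1)$-sets $B\subset U\setminus X$. If such a set $B$ avoids $j+1$, then $B\cup\{i'\}\in\ff$ for all $t<i'\le j+1$. If moreover $B\notin\I$, then $m(B)=0$. So $s$ has mean at least $\gamma/5$ in $U\setminus X$. Applying \eqref{mix} to the $(k-1)$-subsets of $U\setminus(X\cup\{i\})$, we get $\alpha_X=\Omega(\gamma^2p^2)$. This proves \eqref{loc}.

The quantity $\alpha_X$ is the link average of a $[0,2]$-valued function on $2k$-sets with mean $\alpha$. By \eqref{hold} and $\eps\ln p\to0$,
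$$\E'y(X)\alpha_X\le2(\alpha\,\E'y)^{1-\eps}\le2\alpha^{1-2\eps}(\E'y+\alpha)=o(p^2)(\E'y+\alpha).$$
Combine this with \eqref{loc} and recall that $\zeta$ was arbitrary.
\end{proof}

We return to \eqref{gam}, in which $\E h(A)h(B)=e(\G)+e(\R)-2e(\G,\R)$. Put $v:=m-1+s=\max\{m-1,0\}$. For $A\subset U$, let $v_A,s_A,d_A$ be the means of $v(B)$, $s(B)$ and $v(B)m(B')$ in $U\setminus A$. Since $v\le j$ and $pj\to\ln2<0.7$, inequality \eqref{mix} gives
$$d_A\ge v_A(0.3+v_A-s_A)-O(\sqrt p)\sqrt{v_As_A}.$$
If $v_A\ge0.8s_A$, this is at least $v_A/11$. So in all cases $v_A\le0.8s_A+11d_A$.

Put $y(B,B'):=p^2v(B)m(B')\in[0,1]$. As $\sigma={n-j-k\choose k-1}/{n-k\choose k}$, we have
\begin{align*}
2\sigma\mu(\G)-2e(\G,\R_1)&=2\sigma(1-\mu(\aaa_j))\,\E'g(A)(s_A-v_A)\\
&\ge\frac p{11}\E'g(A)s(B)-\frac6p\E'g(A)y(B,B').
\end{align*}
Two disjoint sets $B,B'\subset U$ give at least $m(B)m(B')-\min\{m(B),m(B')\}\ge v(B)m(B')$ disjoint pairs in $\R_1$. Thus $e(\R)\ge\E'y/5$. Also $e(\G)\ge\E'g(A)g(A')/5$. Substituting into \eqref{gam}, we obtain
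$$\Gamma\ge\frac{e(\G)+e(\R)}2+\frac{\alpha+\E'y+p\mu(\R_2)}{11}-\frac6p\E'g(A)y(B,B')-2e(\G,\R_2).$$
By Lemma~\ref{absorb}, the third term is at most $o(\alpha+\E'y)+6\Delta^2/p$. For the last term, apply the same lemma to the traces on $U$ of the members of $\R_2$, separately for each size of the trace. This gives $e(\G,\R_2)\le o(p)(\mu(\R_2)+\alpha)+\Delta^2$. Therefore
\begin{equation}\label{last}
\Gamma\ge\frac{e(\G)+e(\R)}2-\frac{8\Delta^2}p.
\end{equation}

If $\Delta=0$, then \eqref{last} and \eqref{gamup} give $c^*=\max_ic(\aaa_i)$. In general they give $e(\G)+e(\R)\le3\Delta$. The family $\ff\triangle\aaa_T$ is covered by $\G$, $\R$ and $\aaa_j\setminus\aaa_T$, and the last of these has density $o(1)$ in every link. If $\mu_X(\ff\triangle\aaa_T)\ge\eta$, then $\G$ or $\R$ has density at least $\eta/3$ in the link of $X$. By \eqref{mix}, it then spans at least an $\eta^2/10$ fraction of the disjoint pairs there. By \eqref{tail}, this happens with probability at most $2(3\Delta)^{q/2}=o(\Delta)$. Proposition~\ref{links} is proved.

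\subsection{Concluding the proof: triangle-free subgraphs}\label{final}
Let $H$ be a largest triangle-free subgraph, containing a fraction $\omega$ of the edges of $KG(n,k)$. Then $\omega\ge2c^*\ge1/2$. Let $\ff$ define a maximum cut of $H$, and put $\Delta:=\Delta(\ff)$. Call an edge of $KG(n,k)$ {\it bad} if it belongs to $H$ and does not cross the cut, and {\it missing} if it crosses the cut and does not belong to $H$. Let $b$ and $r$ be the fractions of bad and missing edges. Since $\omega=2c(\ff)+b-r$, we have
\begin{equation}\label{br}
b\ge r+2\Delta.
\end{equation}
We must show that $b=0$.

We first prove that $b=O(p)$. Let $P_i$ be the probability that a random matching of three $k$-sets spans exactly $i$ edges of $H$. Then $P_1+2P_2=3\omega$. By \eqref{mix} in the link of one of the sets and by convexity, $P_2\ge3\omega^2-O(p)$. Hence $P_1\le3\omega(1-2\omega)+O(p)\le O(p)$.

Put $\chi=-1$ on the edges of $H$ and $\chi=1$ on the other edges. The product of $\chi$ over a random triangle is $-1$ with probability $P_1$. We now use the cone argument (cf.\ \cite{LM,DD}). Choose a random $k$-set $A_0$ and, for each $A$, a random $k$-set $C_A$ disjoint from $A_0\cup A$. Put $f(A):=\chi(A_0,C_A)\chi(C_A,A)$. For a random edge $AB$, choose a random $k$-set $Z$ disjoint from all five sets on the closed walk $A_0,C_A,A,B,C_B$. By symmetry, $Z$ forms a uniformly distributed triangle with each edge of this walk. Multiplying over the five triangles gives $\Pr[\chi(A,B)\ne f(A)f(B)]\le5P_1$. As $\ff$ minimizes the number of bad edges, $b\le5P_1=O(p)$. By \eqref{br} and \eqref{spec}, we get $r=O(p)$ and $\mu(\ff)=1/2+o(1)$.

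Let $b(A)$ and $r(A)$ be the fractions of bad and missing edges at $A$. Call $A$ {\it heavy} if $b(A)\ge p^{1/8}$. Since the cut of $H$ is maximum, the $H$-neighbours of a heavy set on each side have density at least $p^{1/8}$ in its link. All edges between these two classes are missing, so by \eqref{mix} missing edges have density at least $p^{1/4}/2$ in the link. By \eqref{var} and Chebyshev's inequality, heavy sets have density $O(p^{3/2}r)=o(b)$.

If $AB$ is bad and $Z$ is a common neighbour on the other side, then $AZ$ or $BZ$ is missing. By \eqref{mix} in the link of $A$, a random matching $(A,B,Z)$ is of this type with probability at most
$$2\,\E b(A)r(A)+O(p)\sqrt{br}\le2p^{1/8}r+o(b)=o(b).$$
Call an edge $AB$ inside one side {\it poor} if the other side has density less than $0.05$ in the link of $A\cup B$. We have shown that
\begin{equation}\label{poor}
(1-o(1))\,b\le\Pr[AB\text{ is bad and poor}].
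\end{equation}
If $k$ is bounded, the link of $A\cup B$ contains a $1-o(1)$ fraction of all $k$-sets. Then there are no poor edges, and $b=0$.

Let $k\to\infty$. By \eqref{var}, the fraction of poor edges is $O(p^2)$. So $\Delta=O(p^2)$ by \eqref{poor} and \eqref{br}, and Lemma~\ref{rough} and Proposition~\ref{links} apply. Call a set $X$ {\it exceptional} if $\mu_X(\ff\triangle\aaa_T)\ge0.01$. Exceptional sets of size $k$ or $2k$ have density $o(\Delta)$. Note that
$$\mu_X(\aaa_T)=1-2^{-|T\setminus X|/t}+o(1).$$
Thus, if $AB$ is poor and $A\cup B$ is not exceptional, then $A,B\notin\ff$ and $|(A\cup B)\cap T|\ge0.9t$. So one of $A,B$ belongs to
$$\V:=\{A\notin\ff:|A\cap T|\ge0.45t\}.$$
By Markov's inequality, $\mu(\V)=O(p)$. Let $\V'$ consist of the members of $\V$ that are not exceptional. Each $A\in\V'$ has $\mu_A(\ff)<1/3$. Hence, using \eqref{mix},
$$\Delta\ge c(\ff\cup\V')-c(\ff)=\mu(\V')-2e(\V',\ff)-e(\V')\ge\mu(\V')/4.$$
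It follows that $\mu(\V)=O(\Delta)=O(b)$. Treating heavy sets separately, we see that the fraction of bad edges with an end in $\V$ is at most $2p^{1/8}\mu(\V)+o(b)=o(b)$. The right hand side of \eqref{poor} is therefore $o(b)$, and so $b=0$. This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}\label{sec4}
Unions of stars do not solve Problem~\ref{prb1} for all parameters. Consider
$$\mathcal B:=\Big\{A\in{[n]\choose k}:|A\cap[7]|\ge2\Big\}.$$
In $KG(14,3)$ this family defines a cut with $147\cdot95+35\cdot119=18130$ edges. The best union of stars is $\aaa_3$, which gives $165\cdot109=17985$ edges.

The same happens for large $k$. If $k\to\infty$ and $k/n\to x$, then
\begin{align*}
c(\aaa_t)&\to(1-x)^t-(1-2x)^t,\\
c(\mathcal B)&\to(1-x)^7+7x(1-x)^6-(1-2x)^7-14x(1-2x)^6-42x^2(1-2x)^5.
\end{align*}
At $x=0.2265$ the first limit is below $0.2992$ for every $t$, and the second exceeds $0.3$. So the formula in Theorem~\ref{main}(ii) fails for $n\approx4.41k$, just beyond the range treated in \cite{PT}. It would be interesting to know the maximum cut there, and the least ratio $n/k$ from which a union of stars is always optimal.

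Finally, the only obstruction to Theorem~\ref{main}(i) that we know is the absence of triangles for $n<3k$. Does (i) hold for $n\ge(3+o(1))k$?

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede, G.O.H. Katona, {\it Graphs with maximal number of adjacent pairs of edges}, Acta Math. Acad. Sci. Hungar. 32 (1978).
\bibitem{AH} B. Arras, C. Houdr\'e, {\it On Stein's Method for Infinitely Divisible Laws with Finite First Moment}, Springer, 2019.
\bibitem{BSS} L. Babai, M. Simonovits, J. Spencer, {\it Extremal subgraphs of random graphs}, J. Graph Theory 14 (1990).
\bibitem{BDLST} J. Balogh, S. Das, H. Liu, M. Sharifzadeh, T. Tran, {\it Structure and supersaturation for intersecting families}, Electron. J. Combin. 26 (2019).
\bibitem{BKS} J. Balogh, P. Keevash, B. Sudakov, {\it On the minimal degree implying equality of the largest triangle-free and bipartite subgraphs}, J. Combin. Theory Ser. B 96 (2006).
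\bibitem{BL} B. Bollob\'as, I. Leader, {\it Set systems with few disjoint pairs}, Combinatorica 23 (2003).
\bibitem{BSTT} A. Bondy, J. Shen, S. Thomass\'e, C. Thomassen, {\it Density conditions for triangles in multipartite graphs}, Combinatorica 26 (2006).
\bibitem{DGS} S. Das, W. Gan, B. Sudakov, {\it The minimum number of disjoint pairs in set systems and related problems}, Combinatorica 36 (2016).
\bibitem{DK} B. DeMarco, J. Kahn, {\it Mantel's theorem for random graphs}, Random Structures Algorithms 47 (2015).
\bibitem{DD} Y. Dikstein, I. Dinur, {\it Swap cosystolic expansion}, Proc. STOC 2024.
\bibitem{E} P. Erd\H os, {\it On some problems in graph theory, combinatorial analysis and combinatorial number theory}, in: Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984.
\bibitem{F13} P. Frankl, {\it Improved bounds for Erd\H os' Matching Conjecture}, J. Combin. Theory Ser. A 120 (2013).
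\bibitem{FK} P. Frankl, A. Kupavskii, {\it The Erd\H os Matching Conjecture and concentration inequalities}, J. Combin. Theory Ser. B 157 (2022).
\bibitem{H} W. Hoeffding, {\it Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).
\bibitem{JP} K. Joag-Dev, F. Proschan, {\it Negative association of random variables with applications}, Ann. Statist. 11 (1983).
\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, D. Minzer, {\it Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. 37 (2024).
\bibitem{K} A. Kupavskii, {\it Rainbow version of the Erd\H os Matching Conjecture via concentration}, arXiv:2104.08083.
\bibitem{LM} N. Linial, R. Meshulam, {\it Homological connectivity of random 2-complexes}, Combinatorica 26 (2006).
\bibitem{Lo} L. Lov\'asz, {\it On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979).
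\bibitem{PT} S. Poljak, Zs. Tuza, {\it Maximum bipartite subgraphs of Kneser graphs}, Graphs Combin. 3 (1987).
\end{thebibliography}

\end{document}
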